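\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{NB}{\textbf{\underline{Remark}}}

\newcommand{\bbb}{\mathbb{B}}
\newcommand{\esp}{\mathbb{E}}
\DeclareMathOperator{\Drift}{Drift}
\DeclareMathOperator{\vol}{vol}

\title{A Markovian successful coupling of Brownian motions on $SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'en\'efice proved that two subelliptic Brownian motions on $SU(2)$ admit a co-adapted successful coupling, by switching infinitely often between two couplings on the sphere. We give a short proof using one stochastic differential equation and one supermartingale. The two processes are compared through a single matrix entry, which moves in the unit disc and has to be driven to the point $1$. The coupling obtained is Markovian, and its coupling time has an exponential moment, uniformly in the starting points.
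\end{abstract}

\section{Introduction}
We begin with the terminology. A coupling of Brownian motions on $SU(2)$ is a pair $(\bbb_t,\bbb'_t)_t$ of subelliptic Brownian motions defined on one probability space. It is \emph{co-adapted} if there is a filtration $(\mathcal F_t)_t$ with respect to which each of the two processes is a Markov process with the Brownian transition semigroup. It is \emph{Markovian} if, in addition, the pair is a Markov process. It is \emph{successful} if the coupling time $\tau:=\inf\{t\geq0 \mid \bbb_t=\bbb'_t\}$ is a.s. finite. The purpose of this article is a simple proof that a co-adapted successful coupling exists on $SU(2)$, a theorem due to B\'en\'efice~\cite{Ben}.

Earlier work is reviewed in Subsection~\ref{sub:motivation}, the results are stated in Subsection~\ref{sub:results}, and Subsection~\ref{sub:plan} gives the plan.

\subsection{Motivation}\label{sub:motivation}
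A subelliptic Brownian motion on $SU(2)$ has three coordinates but only two driving noises: it consists of a Brownian motion on the sphere $S^2$ and of the area that this motion sweeps~\cite{BB}. A co-adapted coupling can act only on the instantaneous correlation of the noises, and yet it must match all three coordinates at the same moment.

On the Heisenberg group this problem was solved by Ben Arous, Cranston and Kendall~\cite{BCK}. Kendall~\cite{K07} then gave a simpler construction, which alternates between the reflection and synchronous couplings. B\'en\'efice~\cite{Ben} carried this alternation over to $SU(2)$, and hers is the only earlier proof for $SU(2)$ that we know of. It first computes the variations of the distance and of the swept area with Jacobi fields. It then shows that infinitely many phases have a finite total duration, by means of a time change, Laplace transforms of passage times, laws of large numbers and a zero-one law. A restarting procedure keeps the processes away from the cut locus. Successful couplings on $SU(2)$ with exponential tails were obtained later in~\cite{Ben2,LN}, but they are not co-adapted.

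Our construction borrows from several sources. Mixing a reflection with a rotation of the noise, and measuring progress on a logarithmic scale, are ideas used by Kendall for Euclidean L\'evy areas~\cite{K07,K10}; there the mixture runs while the area is large compared with the squared distance, and is restarted when this fails. Bounding a coupling time with a test function is a standard method~\cite{CL}. Correcting the logarithm of a radius by a function of an angle is a classical device in stochastic stability~\cite{Kh}. What we add is a complex coordinate in which the computation is short, and a single mixture that works on the whole group.

\subsection{Main results}\label{sub:results}
We compare $g,g'\in SU(2)$ through the upper left entry $z$ of $g^{-1}g'$. This number lies in the closed unit disc, and it equals $1$ exactly when $g=g'$. (The quantity $|1-z|^{1/2}$ is the classical non-isotropic distance on the unit sphere of $\mathbb C^2$, see~\cite[Section~5.1]{Ru}.) The first sentence of the following statement is the main theorem of~\cite{Ben}.

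\begin{thm}\label{thm:main}
For all starting points $g,g'\in SU(2)$, there exists a co-adapted successful coupling of Brownian motions on $SU(2)$. It can be chosen Markovian and such that
\[
\esp\big[e^{\lambda\tau}\big]\leq 1+2\,|1-z_0|^{p},\qquad z_0:=(g^{-1}g')_{1,1},
\]
where $\lambda>0$ and $p>0$ are absolute constants.
\end{thm}

The idea is to write $1-z=re^{i\theta}$, to rotate the noise by an angle depending on $\theta$, and to add a small proportion of reflection. It\^o's formula then shows that $\log r+\frac23\cos\theta$ has a negative drift of order $1/r$ everywhere off the diagonal, and the theorem follows. The proof uses nothing beyond standard stochastic calculus.

B\'en\'efice also proves a variant in which the swept area is matched as a real number rather than modulo $4\pi$. It is not needed for Theorem~\ref{thm:main}, but our coupling gives it too. Let $(x_t)_t$ and $(y_t)_t$ be paths on a two dimensional sphere which are never antipodal, and let $s\in[0,1]\mapsto\gamma(s,t)$ be the minimising geodesic from $x_t$ to $y_t$. For smooth paths, the signed swept area is defined by
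\begin{equation}\label{eq:area}
A_0=0,\qquad \dot A_t=\int_0^1\vol(\partial_s\gamma,\partial_t\gamma)\,ds ,
\end{equation}
where $\vol$ is the area form. Thus $A_t$ is the integral of a smooth one-form along $(x_t,y_t)_t$. For semimartingales, this integral is taken in the Stratonovich sense.

\begin{thm}\label{thm:area}
Let $x,y$ be non-antipodal points of the two dimensional sphere of curvature $k>0$, and let $a\in\mathbb R$. There exists a co-adapted coupling $(x_t,y_t)_t$ of Brownian motions, starting from $(x,y)$ and never antipodal, such that a.s. $x_t=y_t$ and $A_t=a$ at some finite time $t$.
\end{thm}

\subsection{Organisation of the paper}\label{sub:plan}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:model} we introduce a family of co-adapted couplings and compute the dynamics of $z$. In Section~\ref{sec:success} we select one of them and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:area} is deduced in Appendix~\ref{app:area}.

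\section{Preliminaries}\label{sec:prelim}

\subsection{Definition of $SU(2)$ and of the Brownian motion}
For a continuous semimartingale $M$, we write $\Drift(dM)$ for its finite variation part. We write $dM\cdot dN$ for the differential of the covariation, extended bilinearly to complex processes. A complex Brownian motion is a process $B=B^1+iB^2$ with $B^1,B^2$ independent real Brownian motions. By L\'evy's theorem, a continuous local martingale starting from $0$ is a complex Brownian motion for the ambient filtration if and only if $dB\cdot dB=0$ and $dB\cdot d\bar B=2\,dt$.

The Lie algebra of $SU(2)$ has the basis
\[
X=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
Y=\frac12\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
Z=\frac12\begin{pmatrix}i&0\\0&-i\end{pmatrix},
\]
with $[X,Y]=Z$, $[Y,Z]=X$ and $[Z,X]=Y$. Let $\bar X,\bar Y,\bar Z$ be the corresponding left-invariant vector fields. The Brownian motion on $SU(2)$ is the diffusion generated by $L=\frac12(\bar X^2+\bar Y^2)$. It solves the Stratonovich equation $d\bbb=\bbb\,(X\circ dB^1+Y\circ dB^2)$. As $X^2=Y^2=-\frac14 I_2$, the It\^o form of this equation is
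\begin{equation}\label{eq:BM}
d\bbb=\bbb\,H(dB)-\frac14\,\bbb\,dt,\qquad\text{where }
H(b):=\frac12\begin{pmatrix}0&b\\-\bar b&0\end{pmatrix}.
\end{equation}
The matrix $\bbb_s^{-1}\bbb_{s+t}$ depends only on the increments of $B$ after time $s$. Hence, if $B$ and $B'$ are complex Brownian motions for the same filtration, the solutions $\bbb$ and $\bbb'$ of \eqref{eq:BM} that they drive form a co-adapted coupling.

\subsection{Comparison of two elements}
For $g,g'\in SU(2)$ we write
\[
g^{-1}g'=\begin{pmatrix}z&w\\-\bar w&\bar z\end{pmatrix},\qquad |z|^2+|w|^2=1.
\]
If $g\neq g'$, then $1-z$ has positive real part, and we set
\[
1-z=re^{i\theta},\qquad r\in\,]0,2],\qquad\theta\in\left]-\tfrac\pi2,\tfrac\pi2\right[,\qquad c:=\cos\theta\in\,]0,1].
\]
These are smooth functions on $\{g\neq g'\}$, and
\begin{equation}\label{eq:w}
|w|^2=1-|1-re^{i\theta}|^2=r(2c-r).
\end{equation}
The same letters will denote the processes obtained for $(g,g')=(\bbb_t,\bbb'_t)$. We usually omit the time index.

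\section{Description of a coupling model}\label{sec:model}
Let $U$ and $V$ be independent complex Brownian motions. We use two progressively measurable controls: a complex number $\alpha$ with $|\alpha|=1$, and a real number $\kappa$ such that $\mu:=\kappa^2|w|^2\leq1$. The processes $\bbb$ and $\bbb'$ are driven respectively by
\begin{equation}\label{eq:noise}
dB=\sqrt{1-\mu}\;dU+\kappa w\,dV,\qquad
dB'=\sqrt{1-\mu}\;\bar\alpha\,dU-\kappa w\,d\bar V .
\end{equation}
The model interpolates between two familiar examples.
\begin{itemize}
\item \underline{Rotation coupling:} for $\mu=0$, we have $dB'=\bar\alpha\,dB$.
\item \underline{Reflection coupling:} for $\mu=1$, the increment $dB'=-(w/|w|)^2\,d\bar B$ is the mirror image of $dB$ in the line orthogonal to $w$.
\end{itemize}

\begin{prop}\label{prop:model}
Under \eqref{eq:noise}, the pair $(\bbb,\bbb')$ is a co-adapted coupling of Brownian motions. With $\beta:=(1-\mu)\alpha$, we have
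\begin{equation}\label{eq:z}
\Drift(dz)=\tfrac12(\beta\bar z-z)\,dt,\qquad
dz\cdot dz=-\beta|w|^2\,dt,\qquad
dz\cdot d\bar z=(1+\mu)|w|^2\,dt.
\end{equation}
\end{prop}

\begin{proof}
By L\'evy's theorem, $B$ and $B'$ are complex Brownian motions for the ambient filtration, which gives the first claim. Their covariations are
\[
dB\cdot d\bar B'=2\beta\,dt,\qquad dB\cdot dB'=-2\kappa^2w^2\,dt.
\]
Let $h:=\bbb^{-1}\bbb'=\bbb^*\bbb'$. Since $H(b)^*=-H(b)$, the product rule and \eqref{eq:BM} give
\[
dh=-H(dB)\,h+h\,H(dB')-H(dB)\,h\,H(dB')-\tfrac12h\,dt.
\]
The upper left entry of this identity is
\[
dz=\tfrac12\big(\bar w\,dB-w\,d\bar B'\big)+\tfrac14\bar z\;dB\cdot d\bar B'-\tfrac12z\,dt.
\]
The drift can be read off from it. Moreover $dz\cdot dz=-\frac12|w|^2\,dB\cdot d\bar B'$ and
$dz\cdot d\bar z=|w|^2dt-\frac12\operatorname{Re}(\bar w^2\,dB\cdot dB')$, which gives the other two formulas.
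\end{proof}

\section{A successful coupling on $SU(2)$}\label{sec:success}
We may assume that $g\neq g'$. As long as $\bbb\neq\bbb'$, we choose
\begin{equation}\label{eq:control}
\alpha=-e^{3i\theta},\qquad\kappa=\frac1{10\sqrt r}.
\end{equation}
By \eqref{eq:w}, this gives $\mu=\frac{2c-r}{100}\leq\frac1{50}$.

With this choice, \eqref{eq:BM} and \eqref{eq:noise} form a stochastic differential equation with smooth coefficients on the complement of the diagonal in the compact manifold $SU(2)^2$. It has a unique strong solution up to the exit time $\tau=\lim_n\tau_n$, where $\tau_n:=\inf\{t\mid r_t\leq1/n\}$. From time $\tau$ on, we take $\alpha=1$ and $\kappa=0$. The integrands in \eqref{eq:noise} are bounded, so $B$ and $B'$, and with them $\bbb$ and $\bbb'$, are defined and continuous for all times. If $\tau<\infty$, then $\bbb_\tau=\bbb'_\tau$ by continuity, and the two processes coincide afterwards. Thus $\tau$ is the coupling time. The coupling is co-adapted by Proposition~\ref{prop:model}. It is Markovian because the controls are functions of the current position and the solution is unique.

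\begin{prop}\label{prop:drift}
On $[0,\tau[$, the process $F:=\log r+\frac23\cos\theta$ satisfies
\[
\Drift(dF)\leq-\frac{dt}{300\,r},\qquad dF\cdot dF\leq\frac{3\,dt}{r}.
\]
\end{prop}

\begin{proof}
Let $\xi:=1-z$ and $\Lambda:=\log\xi=\log r+i\theta$. We use It\^o's formula, then the identity $|w|^2-\bar z\xi=\bar\xi$, and finally the value $\beta=-(1-\mu)e^{3i\theta}$. From \eqref{eq:z} we get
\[
\Drift(d\Lambda)=\left(\frac{z-\beta\bar z}{2\xi}+\frac{\beta|w|^2}{2\xi^2}\right)dt
=\left(\frac{1-\xi}{2\xi}+\frac{\beta\bar\xi}{2\xi^2}\right)dt
=\frac{e^{-i\theta}-r-1+\mu}{2r}\,dt .
\]
By \eqref{eq:z} and \eqref{eq:w}, we also have
\[
d\Lambda\cdot d\Lambda=(1-\mu)e^{i\theta}\,\frac{2c-r}{r}\,dt,\qquad
d\Lambda\cdot d\bar\Lambda=(1+\mu)\,\frac{2c-r}{r}\,dt .
\]
Separating real and imaginary parts, and using $d\theta\cdot d\theta=\frac12\big(d\Lambda\cdot d\bar\Lambda-\operatorname{Re}(d\Lambda\cdot d\Lambda)\big)$, we obtain
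\begin{gather*}
\Drift(d\log r)=\frac{c-1+\mu-r}{2r}\,dt,\qquad
\Drift(d\theta)=-\frac{\sin\theta}{2r}\,dt,\\
d\theta\cdot d\theta=\frac{2c-r}{2r}\big(1-c+\mu(1+c)\big)\,dt .
\end{gather*}
Now $dF=d\log r-\frac23\sin\theta\,d\theta-\frac13c\;d\theta\cdot d\theta$. Hence $\Drift(dF)=\frac{D}{6r}\,dt$, with
\begin{align*}
D&=3(c-1+\mu-r)+2(1-c^2)-c(2c-r)\big(1-c+\mu(1+c)\big)\\
&=-(1-c)(1-2c+2c^2)+\mu\,(3-2c^2-2c^3)-r\Big(3-c\big(1-c+\mu(1+c)\big)\Big).
\end{align*}
For $c,\mu\in[0,1]$, the three terms are bounded by means of
\begin{gather*}
1-2c+2c^2\geq\tfrac12,\qquad c\big(1-c+\mu(1+c)\big)\leq2,\\
3-2c^2-2c^3=-1+2(1-c^2)+2(1-c^3)\leq-1+10(1-c).
\end{gather*}
Since $\mu\leq\frac1{50}$ and $\mu+r\geq\frac{c}{50}$, it follows that
\[
D\leq-\left(\tfrac12-10\mu\right)(1-c)-(\mu+r)\leq-\tfrac3{10}(1-c)-\tfrac{c}{50}\leq-\tfrac1{50}.
\]
This is the first inequality. The second one comes from the Cauchy--Schwarz inequality:
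\[
dF\cdot dF\leq\left(1+\tfrac49\right)d\Lambda\cdot d\bar\Lambda\leq\frac{13}{9}\cdot\frac{51}{50}\cdot\frac{2\,dt}{r}\leq\frac{3\,dt}{r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p:=\frac1{900}$ and $\Phi:=e^{pF}$. Since $0<r\leq2$ and $0<c\leq1$, we have
\begin{equation}\label{eq:Phi}
\frac r2\leq r^p\leq\Phi\leq2r^p\leq4 .
\end{equation}
By Proposition~\ref{prop:drift}, on $[0,\tau[$,
\begin{equation}\label{eq:super}
\Drift(d\Phi)=p\,\Phi\left(\Drift(dF)+\frac p2\,dF\cdot dF\right)\leq-\frac{p\,\Phi}{600\,r}\,dt\leq-\frac{p}{1200}\,dt.
\end{equation}
With $\lambda:=\frac p{6000}$, the right-hand side is at most $-\lambda(1+\Phi)\,dt$. Therefore $e^{\lambda t}(1+\Phi_t)$, stopped at $\tau_n$, is a positive supermartingale, and
\[
\esp\big[e^{\lambda(t\wedge\tau_n)}\big]\leq1+\Phi_0\leq1+2r_0^p .
\]
Letting $t$ and $n$ tend to infinity gives the announced bound. In particular, $\tau<\infty$ a.s.
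\end{proof}

\begin{NB}
The rotation in \eqref{eq:control} is the one which minimises the drift of $\log r$. For $\mu=0$ this drift is negative and of order $1/r$, except near $\theta=0$. The reflection repairs this defect. At $\theta=0$, and to leading order as $r\to0$, it adds $\frac{\mu}{2r}$ to the drift of $\log r$. But it also makes $\theta$ diffuse, which adds $-\frac{2\mu}{3r}$ to the drift of $\frac23\cos\theta$. We have not tried to optimise $p$ and $\lambda$.
\end{NB}

\begin{appendices}
\section{Proof of Theorem~\ref{thm:area}}\label{app:area}
By scaling, we may take $k=1$. We declare $(X,Y,Z)$ to be a positive orthonormal basis, and we consider the Hopf map $\Pi(g):=gZg^{-1}$ onto the unit sphere of the Lie algebra. The curves $s\mapsto\Pi(ge^{sX})$ and $s\mapsto\Pi(ge^{sY})$ are unit speed great circles, whose velocities at $s=0$ form a positive orthonormal basis. Hence $L(f\circ\Pi)=\frac12(\Delta f)\circ\Pi$, and any coupling from Section~\ref{sec:model} projects to a co-adapted coupling $(x_t,y_t):=(\Pi(\bbb_t),\Pi(\bbb'_t))$ of Brownian motions on $S^2$.

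The first lemma is the holonomy relation for the Hopf fibration (compare~\cite[Corollary~1.2]{Ben}).

\begin{lemme}\label{lem:holonomy}
As long as $z_t\neq0$, the points $x_t$ and $y_t$ are not antipodal and $A_t=2(\phi_t-\phi_0)$, where $\phi_t$ is a continuous argument of $z_t$.
\end{lemme}

\begin{proof}
If $z=|z|e^{i\phi}\neq0$, then $g'=g\,e^{H(b)}e^{2\phi Z}$ for a unique $b\in\mathbb C$ with $|b|<\pi$, and $b$ depends smoothly on $(g,g')$. The curve $s\in[0,1]\mapsto\Pi(ge^{sH(b)})$ is a geodesic of length $|b|$ from $\Pi(g)$ to $\Pi(g')$, so these points are not antipodal.

Let $\omega$ be the one-form with $\omega(\bar X)=\omega(\bar Y)=0$ and $\omega(\bar Z)=1$. The bracket relations give $d\omega=-\Pi^*\vol$. Take smooth curves $g_t,g'_t$ which are horizontal, that is, annihilated by $\omega$. Set $\Gamma(s,t):=g_te^{sH(b_t)}$, so that $\gamma=\Pi\circ\Gamma$. We have $\omega(\partial_s\Gamma)=0$, and therefore
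\[
\vol(\partial_s\gamma,\partial_t\gamma)=-\partial_s\big(\omega(\partial_t\Gamma)\big).
\]
As $\Gamma(0,t)=g_t$ and $\Gamma(1,t)=g'_te^{-2\phi_tZ}$, the quantity $\omega(\partial_t\Gamma)$ equals $0$ at $s=0$ and $-2\dot\phi_t$ at $s=1$. Thus \eqref{eq:area} gives $\dot A_t=2\dot\phi_t$. The one-form defining $A$ therefore agrees with $2\,d\phi$ on pairs of horizontal vectors, and the two forms have the same Stratonovich integral along $(\bbb,\bbb')$.
\end{proof}

The second lemma lets us wind $z$ around the origin at will.

\begin{lemme}\label{lem:chord}
Let $\hat z\neq z_0$ be a point of the open unit disc. Under a suitable constant rotation coupling, $z_t$ stays on the line through $z_0$ and $\hat z$, and it hits $\hat z$ in a.s. finite time.
\end{lemme}

\begin{proof}
Let $u:=\frac{z_0-\hat z}{|z_0-\hat z|}$, and take $\kappa=0$ and $\alpha=-u^2$. Write $\bar uz_t=s_t+im_t$. By \eqref{eq:z}, $m_t$ has no drift and no quadratic variation, so it is a constant $m$. With $\ell:=\sqrt{1-m^2}$, the same formulas give
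\[
\Drift(ds)=-s\,dt,\qquad ds\cdot ds=(\ell^2-s^2)\,dt.
\]
The point $\hat z$ corresponds to a value $\hat s\in\,]-\ell,s_0[$. Until $s_t$ hits $\hat s$, the process $\log(\ell+s_t)$ is bounded and has drift $-\frac12\,dt$. The hitting time thus has finite expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Choose $g\in\Pi^{-1}(x)$ and $g'\in\Pi^{-1}(y)$. Then $z_0\neq0$, since $z=0$ means that $g^{-1}g'=e^{H(b)}$ with $|b|=\pi$, in which case the projections are antipodal. Replacing $g'$ by $g'e^{sZ}$ multiplies $z_0$ by $e^{is/2}$, so we may assume that $\phi_0=-a/2$. By Lemma~\ref{lem:holonomy}, it suffices to reach $(z,\phi)=(1,0)$ while avoiding $z=0$. After that, we keep $\bbb=\bbb'$.

Fix $\delta>0$ such that $2\delta^p\leq\frac12\,2^{-p}$, and let $z^*:=1-\delta$. Choose a polygonal path from $z_0$ to $z^*$, with its other vertices in the open unit disc, such that no side lies on a line through $0$ and the argument increases by $-\phi_0$ along the path. Applying Lemma~\ref{lem:chord} to each side in turn, we reach $(z,\phi)=(z^*,0)$ in a.s. finite time.

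Now run the coupling \eqref{eq:control} until $r\in\{0,\frac12\}$. This takes an a.s. finite time by Theorem~\ref{thm:main}, and meanwhile $\phi$ stays in $]-\frac\pi2,\frac\pi2[$. By \eqref{eq:Phi}, \eqref{eq:super} and optional stopping, the probability of ending with $r=\frac12$ is at most $2\delta^p/2^{-p}\leq\frac12$. If we end with $r=0$, then $(z,\phi)=(1,0)$. Otherwise we use Lemma~\ref{lem:chord} to return to $(z^*,0)$, and we try again. The return takes one segment if $z\neq\frac12$; if $z=\frac12$, we go through the point $\frac12+\frac i2$, so that the lines used avoid $0$. Given the past, each attempt succeeds with probability at least $\frac12$. Hence a.s. only finitely many attempts are needed.
\end{proof}
\end{appendices}

\end{document}
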